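\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Mata}{\operatorname{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\calV{\mathcal{V}}
\def\eps{\varepsilon}
\def\ov{\overline}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{Affine spaces of non-singular matrices\\ below the maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a field with more than two elements. An affine space of non-singular $n\times n$ matrices over $\K$ has dimension at most $\binom n2$, and de Seguins Pazzis proved that the irreducible spaces of that dimension are equivalent to translates of the space of alternate matrices. We show that every irreducible space of dimension at least $\binom{n-1}2+2$ is equivalent to a subspace of such a translate. For each $n\geq3$, this bound is optimal for some field. If $n\geq 9$, $\#\K\geq13$, and $\K$ is perfect or has characteristic greater than $3$, we lower the bound to $\binom{n-2}2+3$, which is optimal for every such field.
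\end{abstract}

\section{Introduction}

\subsection{The problem and basic definitions}

Throughout, $\K$ is a field and $\Mata_n(\K)\subset\Mat_n(\K)$ is the space of alternate matrices. Two spaces of matrices $V$ and $W$ are \textbf{equivalent} when $W=PVQ$ with $P,Q\in\GL_n(\K)$. Up to equivalence, an affine space included in $\GL_n(\K)$ has the form $I_n+V$, where the linear space $V$ has a \textbf{trivial spectrum}: its matrices have no non-zero eigenvalue in $\K$.

Quinlan \cite{Quinlan} and de Seguins Pazzis \cite{dSPrank} proved that $\dim V\leq\binom n2$, which extends Gerstenhaber's bound for nilpotent spaces \cite{Gerstenhaber}. We call
$$\delta:=\binom n2-\dim V$$
the \textbf{defect} of $V$, and of the affine spaces equivalent to $I_n+V$. For $\#\K\geq3$, the spaces of defect $0$ were classified in \cite{dSP}. A shorter proof for $\#\K\geq n$ was derived in \cite{dSPprim} from Atkinson's theorem on primitive spaces of bounded rank \cite{Atkinson}, and that method was extended to simple algebras in \cite{dSPsimple}.

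These classifications concern the maximal dimension only. Atkinson's theorem and its extension in \cite{dSPLLD} do reach lower dimensions. However, they need a field whose size grows with $n$, and a primitivity assumption that irreducible spaces with a trivial spectrum need not satisfy. Our aim is to extend the main theorem of \cite{dSP} to positive defects, and to find how large the defect may be.

\subsection{Reducibility}

A linear subspace of $\Mat_n(\K)$ is \textbf{irreducible} when it stabilizes no subspace of $\K^n$ besides $\{0\}$ and $\K^n$. As in \cite{dSP}, we write $\calV_1\vee\cdots\vee\calV_p$ for the set of block upper-triangular matrices with diagonal blocks in $\calV_1,\dots,\calV_p$. An affine space of non-singular matrices is \textbf{irreducible} when it is not equivalent to a subset of $\Mat_k(\K)\vee\Mat_{n-k}(\K)$ with $0<k<n$. For $I_n+V$, this means that $V$ is irreducible.

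A composition series shows that an affine space $\calV\subset\GL_n(\K)$ of defect $\delta$ is equivalent to a subspace of $\calV_1\vee\cdots\vee\calV_p$, where the $\calV_k$ are irreducible and their defects have sum at most $\delta$. The problem is thus to describe the irreducible spaces.

\subsection{Main theorems}

\begin{Def}
A matrix $P\in\Mat_n(\K)$ is \textbf{semi-definite} when the set $R(P):=\{x\in\K^n: x^TPx=0\}$ is a linear subspace. It is \textbf{non-isotropic} when $R(P)=\{0\}$.
\end{Def}

\begin{theo}\label{first}
Assume that $\#\K\geq3$. Let $V$ be an irreducible linear subspace of $\Mat_n(\K)$ with a trivial spectrum and
$$\dim V\geq\binom{n-1}2+2,\qquad\text{i.e. }\ \delta\leq n-3.$$
Then $V\subset P\Mata_n(\K)$ for some semi-definite $P\in\GL_n(\K)$.
\end{theo}

\begin{theo}\label{second}
Assume that $\#\K\geq13$, and that $\K$ is perfect or has characteristic greater than $3$. For $n\geq9$, the conclusion of Theorem \ref{first} holds as soon as
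$$\dim V\geq\binom{n-2}2+3,\qquad\text{i.e. }\ \delta\leq 2n-6.$$
\end{theo}

Neither bound can be improved. For every $n\geq3$, the conclusion fails in dimension $\binom{n-1}2+1$ over a suitable imperfect field of characteristic $2$. For every $n\geq4$, it fails in dimension $\binom{n-2}2+2$ over every field. The assumption $\#\K\geq3$ is necessary by \cite[Section 6]{dSP}.

Combining these theorems with Lemma \ref{radical} below gives the affine statement.

\begin{theo}[Structure theorem for affine spaces with a small defect]\label{affine}
Assume that $\#\K\geq3$, and let $\calV\subset\GL_n(\K)$ be an affine space of defect $\delta$. Then $\calV$ is equivalent to a subspace of $\calV_1\vee\cdots\vee\calV_p$, where $\calV_k\subset\GL_{n_k}(\K)$ is irreducible of defect $\delta_k$, $\sum_k\delta_k\leq\delta$, and every block with $n_k\geq\delta_k+3$ has the form
$$\calV_k=P_k+S_k,\qquad S_k\subset\Mata_{n_k}(\K),$$
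with $P_k$ semi-definite and $\binom{\lceil\dim R(P_k)/2\rceil+1}{2}\leq\delta_k$.
For the fields of Theorem \ref{second}, the same holds for every block with $n_k\geq\max(9,\frac{\delta_k}2+3)$.
\end{theo}

Conversely, if $P$ is semi-definite and $S\subset\Mata_n(\K)$, a matrix of $P+S$ is non-singular if and only if it is injective on $R(P)$. In Theorem \ref{affine}, this condition involves at most $\sqrt{8\delta}$ columns. For $\delta=0$ we get $R(P)=\{0\}$, which is the difficult implication of \cite[Theorem 3]{dSP} for $n\geq3$. We do not use that theorem.

\begin{cor}\label{finite}
Let $\K$ be a finite field with $q$ elements.
\begin{enumerate}[(a)]
\item If $q\geq3$ and $n\geq5$, every subspace of $\Mat_n(\K)$ with a trivial spectrum and dimension at least $\binom{n-1}2+2$ is reducible.
\item If $q\geq13$ and $n\geq15$, the greatest dimension of an irreducible subspace of $\Mat_n(\K)$ with a trivial spectrum is exactly $\binom{n-2}2+2$.
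\end{enumerate}
\end{cor}

\subsection{The dual viewpoint}

We work with two $n$-dimensional spaces $X,Y$ and an affine space $\calV=B+V$ of non-degenerate bilinear forms on $X\times Y$. It is reducible if and only if $\calV(X',Y')=0$ for non-zero subspaces with $\dim X'+\dim Y'=n$. In the spirit of \cite{Quinlan}, we study the orthogonal $T:=V^\bot\subset X\otimes Y$. Set
$$Z_x:=\{y\in Y:x\otimes y\in T\}.$$
For $x\neq0$, the linear form $B(x,\cdot)$ is not in $V(x,\cdot)$. Hence
\begin{equation}\label{star}
\forall x\in X\smallsetminus\{0\},\ \exists y\in Z_x:\ B(x,y)\neq0.
\end{equation}
Note that $M(x,y)=B(x,y)$ for all $M\in\calV$ and $y\in Z_x$. If $n\geq2$ and $X\otimes y\subset T$ for some $y\neq0$, then $\calV$ is reducible.

For a subspace $A\subset X$, set
$$T_A:=T\cap(A\otimes Y)\quad\text{and}\quad\eps(A):=\dim T_A-\binom{\dim A+1}2,$$
so that $\eps(X)=\delta$. For a hyperplane $H=\Ker\varphi$ of $A$, let $G(H,A)\subset Y$ be the image of $T_A$ under $\varphi\otimes\mathrm{id}$. Then
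\begin{equation}\label{step}
\dim G(H,A)=\dim T_A-\dim T_H=\dim A+\eps(A)-\eps(H).
\end{equation}
Subspaces of $X$ of dimension $1$, $2$, $3$ are called \textbf{points}, \textbf{lines}, \textbf{planes}. \emph{Generic} refers to a non-empty Zariski-open set over an algebraic closure $\ov\K$, and \emph{rational} means defined over $\K$.

\subsection{Structure of the paper}

Section \ref{basic} gathers preliminary lemmas. Section \ref{flags} introduces good flags, which replace generic flags however small $\K$ is compared with $n$. Section \ref{reduc} derives a reducibility criterion from them. Theorems \ref{first} and \ref{second} are proved in Sections \ref{proof1} and \ref{proof2}. Section \ref{optimal} shows that the bounds are optimal and proves Corollary \ref{finite}.

\section{Basic lemmas}\label{basic}

The first lemma is a form of the dimension bound of \cite{Quinlan,dSPrank}.

\begin{lemma}\label{hyper}
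Every non-zero subspace $A\subset X$ has a hyperplane $H$ with $\eps(H)\leq\eps(A)$.
\end{lemma}

\begin{proof}
Set $a:=\dim A$. By \eqref{star}, we may choose successively $x_i\in A$ and $y_i\in Z_{x_i}$, for $1\leq i\leq a$, with $B(x_i,y_i)\neq0$ and $B(x_j,y_i)=0$ for $j>i$. Both families are linearly independent. If $\varphi(x_i)=1$ for all $i$, then $G(\Ker\varphi,A)$ contains every $y_i$, and \eqref{step} concludes.
\end{proof}

This proof only uses non-degeneracy on the left. Hence an affine space of left non-degenerate forms on $X\times Y$ has codimension at least $\binom{\dim X+1}2$, whatever $\dim Y$ is.

\begin{lemma}\label{radical}
Let $S$ be a subspace of codimension $\kappa$ of the space of alternate forms on a finite-dimensional space $D$. Let $R\subset D$ have dimension $r$, and let $\beta$ be a bilinear form on $R\times D$ that is alternate on $R$. Assume that $\beta+\omega_{|R\times D}$ is left non-degenerate for all $\omega\in S$. Then $\kappa\geq\binom{\lceil r/2\rceil+1}2$, and the inequality is strict if $r$ is even and $r\geq4$.
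\end{lemma}

\begin{proof}
Let $\Theta:=S^\bot\subset\Lambda^2D$, and let $R_0\subset R$ be totally isotropic for $\beta$, of dimension $s$. The forms $\beta+\omega$ that vanish on $R_0\times R_0$ induce an affine space of left non-degenerate forms on $R_0\times(D/R_0)$, with codimension at most $\dim(\Theta\cap(R_0\wedge D))$. Thus
$$\binom{s+1}2\leq\dim\bigl(\Theta\cap(R_0\wedge D)\bigr)\leq\kappa,$$
and we can take $s=\lceil r/2\rceil$.

Suppose that equality holds with $r=2s\geq4$. Then $\beta$ is symplectic on $R$, and $\Theta\subset R_0\wedge D$ for every Lagrangian $R_0$. Let $\beta^*$ be the dual form on $R^*$, pulled back to $D^*$. Two $\beta^*$-orthogonal linear forms vanish on a common Lagrangian, so they are orthogonal for each element of $\Theta$. Hence $\Theta\subset\K\beta^*$ and $\kappa\leq1$, which is absurd.
\end{proof}

A rational zero of a quadratic form is \textbf{regular} when it lies outside the radical of the polar form. If there is no regular zero, the rational zeros form a linear subspace.

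\begin{lemma}\label{final}
Assume that $\calV$ is irreducible. Let $L:X\to Y$ be a non-zero linear map with $x\otimes Lx\in T$ for all $x$, and assume that $Q(x):=B(x,Lx)$ has no regular zero. Then the conclusion of Theorem \ref{first} holds.
\end{lemma}

\begin{proof}
Polarizing gives $V(\Ker L,\im L)=0$. Every $z\in\Ker L$ is a zero of $Q$ and is not regular, so $B(z,\im L)=0$. By irreducibility, $L$ is bijective. In matrix terms, with $M(x,y)=y^TMx$ and $B=I_n$, we have $V\subset P\Mata_n(\K)$ for $P:=(L^T)^{-1}$, and $Q(Px)=x^TPx$.
\end{proof}

If $H$ has codimension $2$ in $H^+$, the subspaces strictly between them form a \textbf{pencil}, with $\#\K+1$ members. For distinct members $A,A'$, one has
\begin{equation}\label{incl}
G(H,A)\subset G(A',H^+).
\end{equation}

\begin{lemma}\label{pencil}
Let $A_0,\dots,A_s$ be distinct members of this pencil, with $s\geq1$. Set $g_i:=\dim G(H,A_i)$ and $w:=\dim T_{H^+}-\dim T_H$. If $g_i>g_0$ for all $i\geq1$, then $\sum_{i=1}^s(g_i-g_0)\leq w-2g_0$.
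\end{lemma}

\begin{proof}
Write $A_0=\Ker\varphi$ and $A_i=\Ker(\psi+\lambda_i\varphi)$, and view $\varphi,\psi$ as maps from $\Theta:=T_{H^+}/T_H$ to $Y$. The kernel $\Theta_0$ of $\varphi$ has dimension $g_0$, and $\psi$ is injective on it. Choose $\Theta_1$, of dimension $w-2g_0$, that $\varphi$ maps injectively into $Y/\psi(\Theta_0)$. Restrict $\psi+\lambda\varphi$ to $\Theta_0\oplus\Theta_1$ and project it onto $\psi(\Theta_0)\oplus\varphi(\Theta_1)$. The determinant has degree exactly $w-2g_0$ in $\lambda$. It vanishes at $\lambda_i$ to order at least $g_i-g_0$, because $\Theta_0\oplus\Theta_1$ has codimension $g_0$.
\end{proof}

We shall also use three classical facts.
\begin{enumerate}[(F1)]
\item The maps in a linear space of maps of rank at most $1$ vanish on a common hyperplane or take their values in a common $1$-dimensional space.
\item By Kronecker's normal form \cite[Chapter XII]{Gantmacher}, the generic kernel of a matrix pencil has a polynomial basis whose coefficient vectors are linearly independent. Its members are the \emph{minimal solutions}, and their degrees are the \emph{minimal indices}. For a line $\ell$, consider the pencil of maps $Y\to V^*$ with kernels $Z_x$, $x\in\ell$. If it has minimal indices $b_1,\dots,b_e$ and a regular part of size $\rho$, then
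$$\dim T_\ell\geq\rho+\sum_i(b_i+2),$$
and $\dim Z_x=e$ outside of at most $\rho$ points. If $e=0$, the g.c.d.\ of the $n\times n$ minors has degree $\rho$.
\item Let $\K$ be infinite. If a form $f$ satisfies $f(x+sz)=f(x)+s\,g(x)$ with $g\neq0$ and $z$ rational, then its rational zeros $g(x)x-f(x)z$ are Zariski-dense in a hypersurface. If a set of rational points is dense in a hypersurface, then the rational lines that meet it are dense among all lines.
\end{enumerate}

\section{Good flags}\label{flags}

Fix $c\in\{1,2\}$ and assume that $\#\K\geq c+2$. In a chain of subspaces of $X$, the index is always the dimension. Set $t_n:=\delta$. By downward induction, let $t_{a-1}$ be the least integer $\geq t_a-c$ for which some chain $X_{a-1}\subset\cdots\subset X_n$ satisfies $\eps(X_j)\leq t_j$ for all $j\geq a-1$. By Lemma \ref{hyper}, $\tau_a:=t_a-t_{a-1}$ lies in $\{0,\dots,c\}$. Moreover $t_0\geq0$, so
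\begin{equation}\label{sum}
\tau_1+\cdots+\tau_n\leq\delta.
\end{equation}
The minimality of $t_{a-1}$ has the following consequence.
\begin{itemize}
\item[(M)] If $\tau_a<c$ and a chain $X_{a-1}\subset\cdots\subset X_n$ satisfies $\eps(X_j)\leq t_j$ for all $j\geq a$, then $\eps(X_{a-1})\geq t_{a-1}$.
\end{itemize}
In particular $t_0=0$ if $\tau_1<c$.

\begin{Def}
A complete flag is \textbf{good} when $\eps(X_j)\leq t_j$ for all $j$; its members are then called good. Two good flags are in the same \textbf{component} when they are linked by a sequence of good flags, each step changing a single member.
\end{Def}

Good flags exist by construction.

\begin{lemma}\label{moves}
Let $(X_j)$ be a good flag.
\begin{enumerate}[(a)]
\item For $0<a<n$, at most $\max(1,1+\tau_{a+1}-\tau_a)\leq c+1$ members $A$ of the pencil between $X_{a-1}$ and $X_{a+1}$ have $\eps(A)>t_a$.
\item Among the flags of the component, those that contain $X_0,\dots,X_{a-1}$ have $a$-th members that span $X$. Those that contain $X_a,\dots,X_n$ have $(a-1)$-th members with zero intersection.
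\item Let $f(x_{b+1},\dots,x_a)$ be a non-zero polynomial over $\ov\K$, homogeneous of degree at most $d$ in each vector $x_j\in X$. If $\#\K>d+c+1$, there are a flag $(X'_j)$ in the component, with $X'_j=X_j$ for $j\leq b$, and vectors $x_j\in X'_j\smallsetminus X'_{j-1}$ at which $f\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Set $D_j:=\binom{j+1}2+t_j$ and $g:=D_a-\dim T_{X_{a-1}}$. Apply Lemma \ref{pencil} to $A_0=X_a$ and to $s\geq2$ offending members. As $g_0\leq g<g_i$, we get $w\geq2g_0+s(g+1-g_0)\geq2g+s$. On the other hand,
$$w-2g\leq D_{a+1}-2D_a+D_{a-1}=1+\tau_{a+1}-\tau_a.$$

(b) By (a), each member other than $X_0$ and $X_n$ can be changed. For $j\geq a$, changing $X_{j-1},X_{j-2},\dots,X_a$ in turn gives $X'_a+X_{j-1}=X_j$. For $j\leq a$, changing $X_j,X_{j+1},\dots,X_{a-1}$ in turn gives $X'_{a-1}\cap X_j=X_{j-1}$. Both statements follow.

(c) We choose $x_{b+1},\dots,x_a$ in this order. Let $(e_i)$ be a basis adapted to the current flag, and look for $x_j=e_n+\sum_{i<n}\lambda_ie_i$. Choose $\lambda_{n-1},\dots,\lambda_1$ in turn so that $f$ stays non-zero as a polynomial in the remaining variables. This excludes at most $d$ values each time. When $i\geq j$, also replace $X_i$ with $X_{i-1}+\K(e_n+\cdots+\lambda_ie_i)$. By (a), keeping the flag good excludes at most $c+1$ more values.
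\end{proof}

\section{A criterion for reducibility}\label{reduc}

\begin{prop}\label{constant}
Let $a\geq2$, and let $Y_0\subset Y$ have dimension $k<n$. Assume that $G(X_{a-1},X_a)=Y_0$ and $\eps(X_a)=t_a$ for all the flags of some component. If $k=a$, or if $k=a+1$ and $\#\K\geq11$, then $\calV$ is reducible.
\end{prop}

\subsection{Setting things up}

All flags are taken in the given component. Denote reduction modulo $Y_0$ by a bar, and set $\ov T_A:=\ov T\cap(A\otimes\ov Y)$. The second part of Lemma \ref{moves}(b) gives $T_{X_a}\subset X_a\otimes Y_0$, and the first part gives $X\otimes Y_0\subset T+X_{a-1}\otimes Y$.

Let $u\in X\otimes Y_0$, and choose $s\in X_{a-1}\otimes Y$ with $u+s\in T$. Another flag with the same $X_a$ gives $s'\in X'_{a-1}\otimes Y$, and $s-s'\in T_{X_a}$. So $\ov s=\ov{s'}$, and $\ov s=0$ by Lemma \ref{moves}(b). Therefore $X\otimes Y_0\subset T+X_{a-1}\otimes Y_0$. For $j\geq a$, it follows that $\ov T_{X_j}$ is the image of $T_{X_j}$, with a kernel of dimension $\dim T_{X_a}+k(j-a)$. Hence
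\begin{equation}\label{bar}
\dim\ov T_{X_j}\leq\sum_{i=a+1}^j(i+\tau_i-k).
\end{equation}

Call a point $\K x$ \textbf{marked} when $\ov T$ contains a non-zero tensor $x\otimes y$. For $M\in\calV$, the space
$$E_M:=\{x\in X:M(x,Y_0)=0\}$$
has dimension $m:=n-k$, and its points are marked by \eqref{star}. If $E_M$ does not depend on $M$, then $\calV$ is reducible.

\begin{claim}\label{marked}
If $\ov T_H=0$ for a hyperplane $H$ of $A$, then $A$ has at most $\dim\ov T_A$ marked points. This remains true over $\ov\K$.
\end{claim}

\begin{proof}
Write $H=\Ker\varphi$. Take tensors $u_i=x_i\otimes y_i\in\ov T$ at distinct marked points, with $\varphi(x_i)=1$, and suppose that $\sum u_i=0$ is a minimal relation. For $\psi\in A^*$, we get $\sum(\psi(x_i)-\psi(x_1))y_i=0$. As $\varphi$ is injective on $\ov T_A$, this gives $\sum(\psi(x_i)-\psi(x_1))u_i=0$. For a suitable $\psi$, this is a shorter non-trivial relation.
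\end{proof}

\subsection{The case $k=a$}

By \eqref{bar}, $\ov T_{X_k}=0$ and $\dim\ov T_{X_{k+1}}\leq c+1$. Thus $X=X_k\oplus E_M$, and the point $E_M\cap X_{k+1}$ takes at most $c+1<\#\K$ values. On each affine line of $\calV$, two forms share this point, and then all of them do. So the point does not depend on $M$. When $X_{k+1}$ varies with $X_k$ fixed, these points span $E_M$ by Lemma \ref{moves}(b). Hence $E_M$ is constant.

\subsection{The case $k=a+1$}

Now $k\geq3$, $\ov T_{X_{k-1}}=0$, $\dim\ov T_{X_k}\leq2$ and $\dim\ov T_{X_{k+1}}\leq5$. We view forms as maps $X\to Y_0^*$. Given such a map and vectors $x_1,\dots,x_{k+1}$, Cramer's rule yields a kernel vector in their span. It is multilinear in the $x_i$, and we call it the \emph{Cramer vector}.

\begin{claim}\label{degree}
Let $M\in\calV$ and $N\in V$. The minimal indices of $M+tN$ on $X_{k+1}$ are at most $2$, and its minimal indices on $X$ have sum $D\leq2$.
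\end{claim}

\begin{proof}
Suppose that a minimal solution $x(t)$ in $X_{k+1}$ has degree at least $3$. Then any four of its values are independent. Six values of $t$ give six non-zero tensors $x(t)\otimes y_t\in\ov T_{X_{k+1}}$. Take a minimal relation among them, with $s\leq6$ terms, and let $r,r'$ be the ranks of their first and second factors. Then $r+r'\leq s$, so $r\geq4$. The span of these terms has dimension $s-1$, and it injects into $(X_{k+1}/X_{k-1})\otimes\ov Y$. Therefore $s-1\leq2r'\leq2s-8$, which contradicts $s\leq6$.

The minimal solutions on $X$ define a vector bundle of degree $-D$ on $\PP^1$. A generic $(k+1)$-dimensional subspace is transverse to all its fibres, so it cuts out a line bundle with trivial quotient. Its minimal solution thus has degree $D$. If $D\geq3$, some $4\times4$ minor of the coefficients of the Cramer vector of $M+tN$ is a non-zero polynomial, of degree $4$ in each $x_i$. Lemma \ref{moves}(c) then contradicts the first statement.
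\end{proof}

\begin{claim}\label{rankone}
For $M\in\calV$ and $x\in E_M$, the space $Vx\subset Y_0^*$ has dimension at most $1$.
\end{claim}

\begin{proof}
Suppose that $Nx$ and $N'x$ are independent, and let $\xi$ be the Cramer vector of $M$. Then $N\xi\wedge N'\xi$ is a non-zero polynomial. By Lemma \ref{moves}(c), we may assume that $E_M\cap X_{k+1}=\K\xi$ with $N\xi,N'\xi$ independent.

Take three pairwise non-proportional $N''\in\Vect(N,N')$. By Claim \ref{degree}, the minimal solution of $M+tN''$ on $X_{k+1}$ parametrizes a line or a smooth conic through $\xi$. The map $M$ sends its tangent at $\xi$ onto $\K N''\xi$, so the three curves are distinct.

A point $z$ of $X_{k+1}$ is marked when $u\mapsto z\wedge u$ is not injective on $\ov T_{X_{k+1}}$. This is expressed by equations of degree at most $5$. Since $\#\K>10$, all the $\ov\K$-points of the three curves are marked. Let $A$ be a generic member of the pencil between $X_{k-1}$ and $X_{k+1}$. The curves miss $X_{k-1}$, so $A$ meets them in at least three points. But $\dim\ov T_A\leq2$ by semicontinuity, which contradicts Claim \ref{marked}.
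\end{proof}

Let $W_M$ be the space of restrictions to $E_M$ of the maps in $V$. If some $W_M$ is zero, then $E_M$ is constant. Otherwise, by (F1), one of two cases occurs.

\emph{Case 1: $\dim W_M=1$ for all $M$.} The fibres of $M\mapsto E_M$ are disjoint affine hyperplanes of $\calV$, so they have a common direction $V'$. Then $V'$ kills $E:=\sum_ME_M$, and all the $E_M$ come from one line $M+\K N$. By Claim \ref{degree} and (F2), $\dim E=m+D$, and $M,N$ map $E$ into a subspace of dimension $D\leq2<k$. Hence $\calV$ vanishes on $E\times Y'$ for some $Y'$ of dimension $k-D$, and $\calV$ is reducible.

\emph{Case 2: some $W_M$ has dimension at least $2$ and image $\K w$.} Set $E:=M^{-1}(\K w)$, which has dimension $m+1$. Let $N\in V$ be non-zero on $E_M$. Choose $x\in E_M$ with $Nx=0$ and $Vx=\K w$. Then $x\in E_{M+N}$. Moreover $N$ is non-zero on $E_{M+N}$, since otherwise $E_{M+N}=E_M$. So $\dim W_{M+N}\geq2$, and the image of $W_{M+N}$ is $\K w$ too.

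Take $x'\in E_{M+N}$ with $Nx'\neq0$. Then $Mx'=-Nx'\in\K w$, so $E=E_M\oplus\K x'$ and $NE\subset\K w$. Such maps $N$ span $V$. Hence $\calV E\subset\K w$, and $\calV$ is reducible. This proves Proposition \ref{constant}.

\begin{cor}\label{monotone}
Assume that $\calV$ is irreducible, and that $\#\K\geq11$ if $c=2$. Then $\tau_{a-1}\leq\tau_a$ whenever $a\geq2$ and $a+\tau_a<n$.
\end{cor}

\begin{proof}
Suppose that $\tau_{a-1}>\tau_a$, so that $\tau_a<c$. Take a good flag. By (M) and \eqref{step}, every $A$ in the pencil between $X_{a-2}$ and $X_a$ satisfies
$$\dim G(X_{a-2},A)\geq a-1+\tau_{a-1}\geq a+\tau_a\geq\dim G(A,X_a).$$
By \eqref{incl}, all these spaces coincide. Their dimension is $a+\tau_a$, and $\eps(X_a)=t_a$. Thus $G(X_{a-2},X_{a-1})=G(X_{a-1},X_a)$, and this space is unaffected when one member of the flag changes. Proposition \ref{constant} gives a contradiction.
\end{proof}

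\section{Irreducible spaces of defect at most $n-3$}\label{proof1}

Here we prove Theorem \ref{first}; its assumptions force $n\geq3$. Take $c=1$. Corollary \ref{monotone} gives $\tau_1\leq\cdots\leq\tau_{n-1}$, and \eqref{sum} gives $\tau_1=\tau_2=0$. So $\dim T_A$ is $1$ for a good point, $3$ for a good line, and at most $7$ for a good plane. For a linear map $L$ defined on $A$, we write $S(A):=\Vect\{x\otimes Lx:x\in A\}$.

\subsection{Constructing the map $L$}

\begin{claim}\label{lines}
For a good line $\ell$, either $\ell\otimes y\subset T$ for some $y\neq0$, or $T_\ell=S(\ell)$ for an injective linear map $L:\ell\to Y$.
\end{claim}

\begin{proof}
Take four points $x_i$ of $\ell$ and non-zero $y_i\in Z_{x_i}$. Outside of the first case, the $y_i$ are pairwise non-proportional, so any three of the $x_i\otimes y_i$ are independent. The relation between all four shows that the $y_i$ span a $2$-dimensional space. It remains to choose an injective $L$ with $Lx_i\in\K y_i$ for $i\leq3$.
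\end{proof}

The good lines through a good point $x$ span $X$, and $\dim Z_x=1$. By irreducibility, they are not all of the first kind. We fix a good line $\ell$ of the second kind, with its map $L$. Every point $x$ of $\ell$ has $Z_x=\K Lx$, so it is good.

\begin{claim}\label{extend}
The map $L$ extends linearly to $X$ so that $z\otimes Lx+x\otimes Lz\in T$ for all $x\in\ell$ and $z\in X$.
\end{claim}

\begin{proof}
Let $x\in\ell\smallsetminus\{0\}$. By Claim \ref{lines}, $Lx\in G(\K x,\ell')$ for every good line $\ell'$ through $x$. As these lines span $X$, each $z\in X$ has a vector $w$ with $z\otimes Lx+x\otimes w\in T$.

Apply this to a basis $x_1,x_2$ of $\ell$ and to $x_3=x_1+x_2$. We obtain $x_1\otimes w_1+x_2\otimes w_2-x_3\otimes w_3\in T_\ell$. The three tensors $x_i\otimes Lx_i$ span $T_\ell$, so we can make this sum zero by adding a multiple of $Lx_i$ to each $w_i$. Then $w_1=w_2=w_3$, and this vector suits every $x\in\ell$. It is the only one that does, so it is linear in $z$.
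\end{proof}

From now on, \emph{good plane} means the member $X_3$ of a good flag with $X_2=\ell$. We call the situation \textbf{exceptional} when $\#\K=3$ and $t_3=0$. Otherwise, Lemma \ref{moves}(a) and the monotonicity of $(\tau_a)$ leave at least three good choices for each $X_a$ with $3\leq a<n$. A quadratic map that vanishes on three hyperplanes of a pencil is zero. By induction on $a$, we get:
\begin{itemize}
\item[(Q)] In the non-exceptional situation, a quadratic map on $X$ that vanishes on all good planes is zero.
\end{itemize}

\begin{claim}
One has $z\otimes Lz\in T$ for all $z\in X$. In the exceptional situation, $L$ has rank $2$.
\end{claim}

\begin{proof}
By Claim \ref{extend}, $\theta(z):=z\otimes Lz \bmod T$ depends only on $z$ modulo $\ell$. Let $\Pi$ be a good plane. If $L$ is not injective on $\Pi$, then $\theta$ vanishes on $\Pi$.

Otherwise, choose good lines $\ell_1,\ell_2\neq\ell$ in $\Pi$ through $x_1,x_2$ respectively. They meet at a point $z\notin\ell$. If $\ell_i$ were of the first kind, then $z\otimes Lx_i$, and hence $x_i\otimes Lz$, would be in $T$. This contradicts $Z_{x_i}=\K Lx_i$. So both lines are of the second kind, and
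$$Z_z\subset\Vect(Lx_1,Lz)\cap\Vect(Lx_2,Lz)=\K Lz.$$
Again $\theta$ vanishes on $\Pi$. By (Q), this settles the non-exceptional situation.

In the exceptional one, $\dim T_\Pi\leq6$. If $L$ were injective on $\Pi$, then $T_\Pi=S(\Pi)$ and $Z_x=\K Lx$ for every point $x$ of $\Pi$. By \eqref{star}, $B(x,Lx)$ would be a non-isotropic ternary form over $\F_3$, which is impossible. So $L\Pi=L\ell$ for all good planes. As they span $X$, we get $X=\ell\oplus\Ker L$ and $\theta=0$.
\end{proof}

\subsection{The form $Q$ has no regular zero}

Set $Q(x):=B(x,Lx)$. By \eqref{star}, $Q$ is non-isotropic on each line $\ell'$ on which $L$ is injective and for which $\dim T_{\ell'}\leq3$. These lines form an open set, which contains $\ell$. If $\K$ is infinite, (F3) shows that $Q$ has no regular zero.

Let $\K$ be finite. Then $X=\ell\oplus\ell^\bot$ for the polar form of $Q$, and it suffices to prove that $Q$ vanishes on $\ell^\bot$. Let $\Pi=\ell\oplus\K v$ be a good plane with $v\in\ell^\bot$, and suppose that $Q(v)\neq0$. The conic $Q=0$ of $\Pi$ is smooth and has at least four rational points. So it has three independent ones $z_1,z_2,z_3$ outside $\Ker L$. By \eqref{star}, there are $y_i\in Z_{z_i}\smallsetminus\K Lz_i$.
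\begin{itemize}
\item Suppose that $L$ is injective on $\Pi$. Then $\dim S(\Pi)=6$, so the $z_i\otimes y_i$ are non-zero and proportional modulo $S(\Pi)$. Reducing modulo $L\Pi$ gives $y_i=Lz_i'$ with $z'_i\in\Pi$. The $z_i\wedge z'_i$ are then non-zero and proportional, so the $z_i$ are dependent.
\item Otherwise $\dim S(\Pi)=5$. Since $\ell\otimes L\ell\not\subset T$, we have $T\cap(\Pi\otimes L\ell)=S(\Pi)$. Hence $y_i\notin L\ell$ for all $i$, and $\dim T_\Pi\geq8$.
\end{itemize}
Both outcomes are impossible, so $Q(v)=0$. In the non-exceptional situation, (Q) applied to the composite of $Q$ with the projection onto $\ell^\bot$ concludes. In the exceptional one, $\K v$ is the only isotropic point of $\Pi$, so it equals $\Pi\cap\Ker L$. These points span $\ell^\bot$, and hence $\ell^\bot\subset\Ker L$.

In all cases $Q$ has no regular zero, and Lemma \ref{final} yields Theorem \ref{first}.

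\section{Irreducible spaces of defect at most $2n-6$}\label{proof2}

We now make the assumptions of Theorem \ref{second} and take $c=2$. Lemma \ref{moves}(c) is available for all $d\leq9$.

\subsection{Setting things up}

If $\tau_2=2$, Corollary \ref{monotone} gives $\tau_2=\cdots=\tau_{n-2}=2$ and $\tau_{n-1}\geq1$, whence $\delta\geq2n-5$. Therefore $\tau_1\leq\tau_2\leq1$ and $t_0=0$.

\begin{claim}
One has $\tau_1=0$.
\end{claim}

\begin{proof}
Suppose that $\tau_1=\tau_2=1$, and work in one component. On a good line $\ell$ we have $\dim T_\ell\leq5$. By (M), $\dim Z_x\geq2$ for all its points, with equality at the good ones. By (F2), the minimal indices of $\ell$ are $(0,0)$ or $(0,1)$.

Let $x$ be a good point. As the good lines through $x$ span $X$, there is a bilinear map $\beta:X\times Z_x\to Y/Z_x$ such that $z\otimes y+x\otimes w\in T$ for every $w$ in the class $\beta(z,y)$. The rank of $\beta(z,\cdot)$ is at most $1$ for $z$ in these lines, and so for all $z$ by Lemma \ref{moves}(c). A common kernel vector $y$ would give $X\otimes y\subset T$. By (F1), $\beta$ thus has a $1$-dimensional image, spanned by the class of some $w$. The hyperplane $V_x:=\{N\in V:N(x,w)=0\}$ then vanishes on $X\times Z_x$.

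For two good points $x,x'$ of a good line, there is a non-zero $y\in Z_x\cap Z_{x'}$. Since $V(X,y)\neq0$, we get $V_x=V_{x'}$. So a single hyperplane of $V$ vanishes on $X\times Y_0$, where $Y_0$ is the sum of the $Z_x$ over the good points. Hence $\dim Y_0\leq3$, and equality holds because otherwise $X\otimes Y_0\subset T$. For each good line, $T\cap(\ell\otimes Y_0)$ has dimension at least $5$, so it equals $T_\ell$. Proposition \ref{constant} applies with $a=2$ and $k=3$, a contradiction.
\end{proof}

Thus the good subspaces of dimension $1,2,3,4$, and by semicontinuity the generic ones, satisfy respectively
\begin{equation}\label{dims}
\dim T_A\leq1,\ 4,\ 9,\ 15.
\end{equation}

\begin{claim}
There is a homogeneous polynomial map $\gamma:X\to Y$ of degree $1$ or $2$, with coprime coordinates, such that $x\otimes\gamma(x)\in T$ identically.
\end{claim}

\begin{proof}
Suppose that $Z_x=0$ for generic $x$. Then the $n\times n$ minors of the map $Y\to V^*$ attached to $x$ are not all zero. Let $\nu$ be their least order of vanishing at a good point $x_0$, and let $f$ be a non-zero Taylor term of degree $\nu$ of one of them at $x_0$. Applying (F2) to a generic line through $x_0$ gives $\nu\leq4$. A good line has more than $4$ points, all with $Z_x\neq0$, so by (F2) the minors vanish identically on it. Hence $f$ vanishes on the good lines through $x_0$, against Lemma \ref{moves}(c).

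So $\dim Z_x=1$ for generic $x$, and $Z_x$ is spanned by a polynomial map $\gamma$ with coprime coordinates. On a generic line, $\gamma$ is the minimal solution, so $\deg\gamma\leq2$ by (F2). It is non-constant by irreducibility.
\end{proof}

We set $S(A):=\Vect\{x\otimes\gamma(x):x\in A\}\subset T_A$.

\subsection{The case where $\gamma$ is linear}

Write $\gamma=L$; its rank is at least $2$. Suppose that $Q(x):=B(x,Lx)$ has a regular zero. Consider a rational line $\ell$ on which $L$ is injective, with $\dim T_\ell\leq4$ and with a point where $\dim Z_x=1$. It cannot contain two rational zeros of $Q$. Indeed, \eqref{star} would give tensors $z_1\otimes y_1$ and $z_2\otimes y_2$ that are non-zero and proportional modulo $S(\ell)$. This forces $y_i\in L\ell$ and $T_\ell=\ell\otimes L\ell$.

If $\K$ is infinite, (F3) gives such a line through a rational zero, with a non-degenerate polar form. It then contains a second rational zero, a contradiction.

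Let $\#\K=q$ be finite. By Lemma \ref{moves}(c) with $d=7$, there is a good flag such that $Q(X_1)\neq0$, $L$ is injective on $X_2$, the polar form is non-degenerate on $X_2$, and the conic $Q=0$ of $X_3$ is smooth unless $Q$ is a product of two rational linear forms. In the product case, $X_2$ contains two rational zeros. Otherwise, at least $\frac{q-1}2\geq6$ lines of $X_3$ through $X_1$ do. At most three of them are not good, and $L$ is injective on all but at most one. This is again a contradiction.

Lemma \ref{final} now gives the conclusion of Theorem \ref{second}. It remains to rule out $\deg\gamma=2$.

\subsection{The cubic form attached to a quadratic $\gamma$}

Let $Y_1$ be the span of the values of $\gamma$, let $k:=\dim Y_1$, and let $W$ be the space of restrictions of $V$ to $X\times Y_1$. For $A\subset X$, let $I_A$ be the space of quadratic forms on $A$ spanned by the coordinates of $\gamma$. Then $\dim S(A)=\dim(A^*I_A)$. Let $s_a$ be the generic value of $\dim I_A$ for $\dim A=a$, so that $s_1=1$ and $s_2=3$. Adding one generic vector at a time shows that
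\begin{equation}\label{growth}
s_{a+1}>s_a\ \text{ unless } s_a=k,\qquad\dim S(A)\geq s_1+\cdots+s_a\ \text{ for generic }A.
\end{equation}
By \eqref{dims}, $3\leq s_3\leq5$. With $L_zx:=\gamma(x+z)-\gamma(x)-\gamma(z)$, differentiation gives
\begin{equation}\label{diff}
N(z,\gamma(x))+N(x,L_zx)=0\qquad\text{for all }N\in V.
\end{equation}
In particular, if $\gamma(\Pi)$ spans $Y_1$, then restriction to $\Pi\times Y_1$ is injective on $W$.

Consider the cubic form $F(x):=B(x,\gamma(x))$, which equals $M(x,\gamma(x))$ for every $M\in\calV$. For $e\in A$, let $e^\bot\subset A^*$ be its annihilator.

\begin{claim}\label{obstruct}
If $A$ and $e\in A\smallsetminus\{0\}$ are rational and $T_A=S(A)$, then $F_{|A}\notin e^\bot I_A$.
\end{claim}

\begin{proof}
Otherwise $F(x)=M(x,\gamma(x))$ on $A$ for a bilinear form $M$ with $M(e,\cdot)=0$. Then $B-M$ vanishes on $T_A$, so $B(e,Z_e)=0$, against \eqref{star}.
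\end{proof}

In particular, $F$ has no rational zero on a rational line $\ell$ with $\dim I_\ell=3$ and $\dim T_\ell\leq4$.

We need a theorem of Koll\'ar \cite[Theorem 2 and the proposition on non-perfect fields]{Kollar}: \emph{over a field that is perfect or of characteristic at least $5$, an irreducible cubic hypersurface of dimension at least $2$ that is not a cone and has a rational point is unirational.} Let $R$ be the vertex of $F$, i.e.\ the largest subspace such that $F$ factors through $X/R$. Our assumption on $\K$ makes it rational.

\begin{claim}\label{cubic}
The form $F$ is irreducible over $\K$, and:
\begin{enumerate}[(a)]
\item If $z$ is rational and $F(x+sz)$ has degree at most $1$ in $s$, then $z\in R$.
\item Either all the rational zeros of $F$ lie in $R$; or $\K$ is infinite, $\dim X/R=3$, and the curve $F=0$ in $\PP(X/R)$ has finitely many rational points, all of them smooth.
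\end{enumerate}
\end{claim}

\begin{proof}
Irreducibility follows from the remark after Claim \ref{obstruct}, as Lemma \ref{moves}(c) gives a good line $\ell$ with $\dim I_\ell=3$. Note that $\eps(\ell)=1$, so $\tau_2=1$.

If $\K$ is infinite, the same remark and (F3) show that the rational zeros of $F$ are dense in no hypersurface. This gives (a). If $\dim X/R\geq4$, then $F$ is not a product of three conjugate linear forms, so it is absolutely irreducible. Koll\'ar's theorem then excludes rational zeros outside $R$. The rest of (b) follows from irreducibility and (a).

Let $\#\K=q$ be finite. All the points of $\ell$ are good by (F2). Let $\Pi$ be a good plane containing $\ell$. Among the lines of $\Pi$ through a given point of $\ell$, at most two are not good, and at most three have $\dim I_{\ell'}<3$. So the rational zeros of $F_{|\Pi}$ lie on five of them. If there were seven such zeros, each point of $\ell$ would be collinear with at least two of the $21$ pairs. This would give $21\geq2(q+1)$, which is false.

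An absolutely irreducible plane cubic has at least $q+1-2\sqrt q>6$ rational points. So $F_{|\Pi}$ is a product of three conjugate linear forms. Let $p$ be one of the three simple zeros of $F$ on $\ell$ over $\ov\K$, let $H$ be the tangent hyperplane at $p$, and let $\pi$ be the projection onto $H$ along a rational point of $\ell$. For each $\Pi$ as above, $F$ vanishes on $\Pi\cap H$, so $F\circ\pi$ vanishes on $\Pi$. By Lemma \ref{moves}(c), $F\circ\pi=0$. Hence $F$ is itself a product of three conjugate linear forms, and its rational zeros lie in $R$. Both statements follow.
\end{proof}

Consequently:
\begin{itemize}
\item[(V)] If $F$ vanishes on a rational subspace $\Lambda$ of codimension $2$, then either $R=\Lambda$, or $\K$ is infinite and $R$ is a hyperplane of $\Lambda$.
\end{itemize}

If $s_3=3$, then $k=3$. By semicontinuity, $\dim(T\cap(\ell\otimes Y_1))\geq4$ for every line, so $T_\ell\subset\ell\otimes Y_1$ for the good ones. Proposition \ref{constant} with $a=2$ gives a contradiction. Hence $s_3\in\{4,5\}$.

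Let $\Pi$ be a generic plane, and let $\xi$ be a non-zero linear form on the $10$-dimensional space of cubic forms on $\Pi$ that kills $\Pi^*I_\Pi$. The map $\lambda\in\Pi^*\mapsto\xi(\lambda\,\cdot)$ takes its values in $I_\Pi^\bot$, which has dimension $6-s_3$. If this map has rank $1$, then $\xi$ is a multiple of the evaluation at a common zero of $I_\Pi$. If it has rank $2$, with kernel spanned by $\mu$, then it is onto $I_\Pi^\bot$, and hence $\mu\Pi^*\subset I_\Pi$.

\subsection{The case $s_3=4$}

\begin{claim}\label{shape}
One has $\gamma(x)=l(x)Lx+h(x)y_0$, where $l$ is a linear form, $L$ a linear map, $h$ a quadratic form and $y_0\in Y$, all of them rational.
\end{claim}

\begin{proof}
For a generic plane, \eqref{step} and \eqref{dims} give
$$\dim S(\Pi)\leq\dim\bigl(T\cap(\Pi\otimes\Vect\gamma(\Pi))\bigr)\leq4+4.$$
So there are two independent forms $\xi$ as above. One of them, or their sum, has rank $2$. Thus $I_\Pi$ is spanned by $\mu\Pi^*$ and one more form, $\mu$ is unique up to a scalar, and $\dim S(\Pi)=8$. The rational map defined by $\gamma$ contracts the line $\mu=0$ and sends $\Pi$ onto a surface.

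Assume that $k\geq5$. The image of $\PP(X)$ is then larger than that of $\Pi$, so the generic fibres have dimension at most $n-4$. As a generic plane contains a contracted line, there is an irreducible family of contracted lines of dimension at least $2n-6$. If it covered $\PP(X)$, the generic fibres would have dimension at least $n-3$. So it sweeps out a variety of dimension at most $n-2$, with a family of lines of dimension at least $n-3$ through each generic point. This variety is a hyperplane $l=0$, and $\gamma$ contracts it. This gives the stated shape.

Assume that $k=4$. Then $\dim W=12-8=4$. The $4\times4$ matrix of the pairing $(N,y)\mapsto N(x,y)$ on $W\times Y_1$ has generic rank $3$. Its adjugate is therefore $\nu(x)\otimes\gamma(x)$ for a non-zero linear map $\nu:X\to W$, and $\nu(x)(x,\cdot)=0$. So $\omega(x,x'):=\nu(x)(x',\cdot)\in Y_1^*$ is a non-zero alternate map on $X/\Ker\nu$. Its composite with $\gamma(x)$ is an alternate form that has $x$ in its radical, and that is non-zero for generic $x$. Hence $\nu$ has rank $3$ or $4$.
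\begin{itemize}
\item If the rank is $3$, this form equals $l(x)\det(x,\cdot,\cdot)$ for a non-zero linear form $l$. So the values of $\omega$ span the annihilator of a vector $y_0\in Y_1$, and $l$ divides $\gamma$ modulo $y_0$, as stated.
\item If the rank is $4$, then $V(\Ker\nu,Y_1)=0$, and $\gamma$ factors through $X/\Ker\nu$. So $F(x+sz)=F(x)+sB(z,\gamma(x))$ for $z\in\Ker\nu$. Claim \ref{cubic}(a) gives $B(\Ker\nu,Y_1)=0$, which contradicts irreducibility.
\end{itemize}

Finally, $l$ restricts to a multiple of $\mu$ on generic planes. If $\K$ is finite, the hyperplane $l=0$ is rational because it is unique. If $\K$ is infinite, it is rational because $\mu$ is rational on generic rational planes. The other data can then be chosen rational.
\end{proof}

As $l$ does not divide $h$, each $N\in V$ has a scalar $t(N)$ with
$$N(\cdot,y_0)=t(N)\,l\quad\text{and}\quad N(x,Lx)=-t(N)\,h(x).$$
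By irreducibility, $V_0:=\Ker t$ is a hyperplane of $V$. Set $m:=B(\cdot,y_0)$, which is independent of $l$ by non-degeneracy. Then $F$ vanishes on $\Lambda:=\Ker l\cap\Ker m$, and (V) applies.

For $t\in\K$, set
$$\calV_t:=\{M\in\calV:M(\cdot,y_0)=m+tl\}\quad\text{and}\quad H_t:=\Ker(m+tl).$$
On $H_t$ we have $F=l\,Q_t$, where $Q_t(x):=M(x,Lx)$ for any $M\in\calV_t$. So $Q_t$ factors through $H_t/R$. Call $t$ \emph{ordinary} when $Q_t$ is non-isotropic on $H_t/R$. If $R=\Lambda$, every $t$ is ordinary. Otherwise $\K$ is infinite, and Claim \ref{cubic}(b) shows that all but finitely many $t$ are.

\begin{claim}
The non-zero space $X':=L^{-1}(\K y_0)$ has dimension $1$.
\end{claim}

\begin{proof}
Set $Y':=\im L+\K y_0$, so that $\dim X'+\dim Y'=n+1$. Polarizing gives $V_0(X',Y')=0$. Hence the restriction of $M\in\calV_t$ to $X'\times Y'$ is an affine function of $t$. Let $t$ be ordinary. The vectors of $X'\cap H_t$ are zeros of $Q_t$, so $X'\cap H_t=X'\cap R$. Polarizing again,
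$$\calV_t(X'\cap R,\ LH_t+\K y_0)=0.$$

If $X'\not\subset\Lambda$, then for all ordinary $t$ but at most one, $X'\cap R$ is a hyperplane of $X'$ and $LH_t+\K y_0=Y'$. So $\calV(X'\cap R,Y')=0$.

If $X'\subset\Lambda$, then $M(z,y_0)=0$ and $M(z,Lx)=\chi_t(z)(m+tl)(x)$ for $z\in X'$, $M\in\calV_t$ and ordinary $t$, where $\chi_t$ is a linear form. Both $\chi_t$ and $t\chi_t$ are affine in $t$, so $\chi_t$ is a constant $\chi$. Then $\calV(\Ker\chi,Y')=0$.

In both cases, $\dim X'\geq2$ would make $\calV$ reducible.
\end{proof}

Thus $Y'=Y$, and $N\mapsto N(\cdot,L\,\cdot)$ embeds $V_0$ into the space of alternate forms on $X/X'$. Let $\kappa$ be the codimension of the image. Then
$$\delta=\binom n2-1-\binom{n-1}2+\kappa=n-2+\kappa.$$
Choose $R'\subset R$ of dimension $n-4$ with $R'\cap X'=\{0\}$. For $M\in B+V_0$, the form $M(\cdot,L\,\cdot)$ is well-defined on $R'\times(X/X')$, alternate on $R'$, and left non-degenerate. Lemma \ref{radical} with $r=n-4$ gives $\kappa\geq6$ for $n=9$, $\kappa\geq7$ for $n=10$, and $\kappa\geq n-3$ for all $n\geq9$. Hence $\delta\geq2n-5$, a contradiction.

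\subsection{The case $s_3=5$}

On a generic plane, a form $\xi$ exists by \eqref{dims} and has rank $1$. So $I_\Pi$ consists of all the conics through one point. The zero locus of $\gamma$ thus contains a unique subspace $\Lambda$ of codimension $2$. It is rational, for the same reasons as $l$ in Claim \ref{shape}, and (V) applies.

Suppose that $R=\Lambda$. Lemma \ref{moves}(c) with $d=4$ gives a good plane with $\dim I_\Pi=5$. Then $\Pi\cap\Lambda$ is a point $e$, $T_\Pi=S(\Pi)$, and $F_{|\Pi}\in(e^\bot)^3\subset e^\bot I_\Pi$. This contradicts Claim \ref{obstruct}. So $\K$ is infinite and $R$ is a hyperplane of $\Lambda$.

Moreover, every rational zero $z$ of $F$ lies in $\Lambda$. Otherwise a generic rational plane would meet $\Lambda$ and $R+\K z$ in distinct points $e$ and $e'$. The cubic $F_{|\Pi}$ would vanish at both, so it would lie in $e'^\bot I_\Pi$, against Claim \ref{obstruct}.

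\medskip
\emph{Case 1: $k\geq6$.} Let $A$ be a generic rational subspace of dimension $4$. By \eqref{dims} and \eqref{growth}, $\dim I_A=6$, and $T_A=S(A)$ has dimension $15$. Let $U\subset A^*$ be the annihilator of $A\cap\Lambda$, and write $A\cap R=\K e$.

The space $I_A$ is the kernel of a linear form $\eta$ on the $7$-dimensional space $A^*U$. Likewise, $A^*I_A$ is the kernel of a linear form $\zeta$ on the $16$-dimensional space $A^*A^*U$. Hence $\zeta(\lambda f)=\lambda(p)\eta(f)$ for some non-zero $p\in A$. For $u\in U$, the symmetry of $\zeta(\lambda\lambda'u)$ in $\lambda,\lambda'$ gives $\eta(\lambda u)=\lambda(p)\chi(u)$ for some non-zero $\chi\in U^*$.

Choose a basis $u,v$ of $U$ with $\chi(u)=0$ and $\chi(v)=1$. Write $F_{|A}=u\alpha+v\beta$ with $\alpha,\beta\in(e^\bot)^2$. As $F_{|A}\in A^*I_A$, we have $\beta(p)=\zeta(F_{|A})=0$, so $\beta\in e^\bot(e^\bot\cap p^\bot)$. Since $I_A$ contains $uA^*$ and $v\,p^\bot$, we get $F_{|A}\in e^\bot I_A$. This contradicts Claim \ref{obstruct}.

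\medskip
\emph{Case 2: $k=5$.} By \eqref{dims}, $\dim W\geq15-9=6$. Let $M\in\calV$, and let $e$ satisfy $M(e,Y_1)=0$. Then $F(e)=0$, so $e\in\Lambda$ and
$$F(x+se)=F(x)+sM(x,L_ex).$$
By Claim \ref{cubic}(a), $e\in R$ and $M(x,L_ex)=0$ for all $x$. Since $\dim R=n-3$, every form of $\calV$ has rank $2$ on $R\times Y_1$. For $N\in V$, the terms of degree $1$ in $t$ of the $3\times3$ minors of $M+tN$ then show that $N(e,\cdot)\in M(R,\cdot)$ on $Y_1$. So $V_e:=\{N\in V:N(e,Y_1)=0\}$ has codimension at most $2$ in $V$.

By irreducibility, we can choose $M$ and $e$ with $V_e\neq V$. Then $L_e\neq0$ by \eqref{diff}, and $L_e$ vanishes on $\Lambda$. By \eqref{diff} again, $M'(\cdot,L_e\,\cdot)$ is a non-zero alternate form on $X/\Lambda$ for each $M'\in M+V_e$. An affine map that takes its values in a $1$-dimensional space and misses $0$ is constant. Hence $L_e$ has rank $2$ and $V_e(X,\im L_e)=0$.

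Let $\Pi$ be a generic plane. The image of $V_e$ in $W$ now embeds into the $9$-dimensional space of forms on $\Pi\times(Y_1/\im L_e)$. It annihilates the image of $S(\Pi)$, whose dimension is at least $1+2+3$ by the argument for \eqref{growth}. Thus $\dim W\leq3+2$, a contradiction.

\medskip
Hence $\gamma$ cannot be quadratic, and Theorem \ref{second} is proved.

\section{On the optimality of the bounds}\label{optimal}

We denote the matrix units by $E_{i,j}$. The first example uses a cubic hypersurface with few rational points. Related pathologies of cubics over imperfect fields appear in \cite{Kollar,OS}.

\begin{prop}
Let $n\geq3$ and $\K=\F_2(a_0,\dots,a_{n-3})$, with independent indeterminates $a_i$. Then $\Mat_n(\K)$ has an irreducible subspace with a trivial spectrum and dimension $\binom{n-1}2+1$ that lies in no $P\Mata_n(\K)$ with $P\in\GL_n(\K)$.
\end{prop}

\begin{proof}
Set $D_t:=\operatorname{Diag}(a_0,t,a_1,\dots,a_{n-3})$ and $w_t:=te_1+e_2\in\K^{n-1}$. Consider the affine space
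$$\calV:=\left\{\begin{bmatrix}D_t+A&w_t\\ w_t^T&0\end{bmatrix}\ \middle|\ t\in\K,\ A\in\Mata_{n-1}(\K)\right\}.$$
Write vectors as $x=(x',x_n)$. A kernel vector satisfies $x_2=tx_1$ and
$$(a_0+t^3)x_1^2+\sum_{i\geq1}a_ix_{i+2}^2=0.$$
If $x_1\neq0$, dividing by $x_1^2$ and differentiating in $a_0$ gives $t^2t'=1$. Write $t=f/g$ with $f,g$ coprime polynomials in $a_0$. Then $f^2(f'g+fg')=g^4$, so $f$ is constant and $f^3g'=g^4$, which is impossible. So $x_1=x_2=0$. The $a_i$ are linearly independent over the subfield of squares, so $x'=0$, and then $x_n=0$. Thus $\calV\subset\GL_n(\K)$.

To prove irreducibility, we show that $\dim\Vect(\calV X')>\dim X'$ for every non-trivial subspace $X'$. For $X'=\K e_n$, the span contains $e_1$ and $e_2$. Otherwise $X'$ contains some $x$ with $x'\neq0$. The affine space $\calV x$ misses $0$ and has dimension at least $n-2$, so the span has dimension at least $n-1$. There remains the case of a hyperplane $X'$. Either its projection on $\K^{n-1}$ has dimension at least $2$, or $n=3$ and $e_3\in X'$. In both cases the span contains $\K^{n-1}\times\{0\}$. It is larger, because $tx_1+x_2$ is non-zero on $X'$ for some $t$.

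Finally, let $L$ be a linear map with $(Lx)^TNx=0$ for all $x$ and all $N$ in the direction of $\calV$. The blocks $A$ force $Lx=(\lambda x',l(x))$ for a scalar $\lambda$ and a linear form $l$. Then $N=E_{2,2}+E_{1,n}+E_{n,1}$ gives $\lambda x_2^2+x_1(\lambda x_n+l(x))=0$. So $\lambda=0$ and $L$ is singular. For any $M\in\calV$, the direction of $M^{-1}\calV$ has the required properties.
\end{proof}

Irreducible nilpotent spaces like the next one go back to Mathes, Omladi\v c and Radjavi \cite{MOR}, and we claim no novelty for it.

\begin{prop}\label{nil}
For every field and every $n\geq4$, $\Mat_n(\K)$ has an irreducible subspace with a trivial spectrum and dimension $\binom{n-2}2+2$ that lies in no $P\Mata_n(\K)$ with $P\in\GL_n(\K)$.
\end{prop}

\begin{proof}
Let $V$ be spanned by $N:=E_{1,2}+E_{n-1,n}$, $N':=E_{n-1,1}-E_{n,2}$ and the $E_{i,j}$ with $2\leq i<j\leq n-1$. In a matrix of $I_n+V$, the block indexed by $\{1,n\}$ is $I_2$, and its Schur complement is unitriangular. So $V$ has a trivial spectrum.

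As $N'N=E_{n-1,2}$, the algebra generated by $V$ contains all the $E_{i,j}$ with $2\leq i,j\leq n-1$. Multiplying by $N$ and $N'$ gives $E_{1,2}$, $E_{n,2}$, $E_{n-1,1}$ and $E_{n-1,n}$. So this algebra is $\Mat_n(\K)$, and $V$ is irreducible. Finally, $V$ contains a matrix of rank $1$, whereas $P\Mata_n(\K)$ does not.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Ternary quadratic forms over a finite field are isotropic, so a semi-definite matrix has $\dim R(P)\geq n-2$. For a space that satisfies the conclusion of Theorem \ref{first}, Lemma \ref{radical} with $r=n-2$ then gives $\delta\geq n-2$ if $n\geq5$, and $\delta\geq2n-5$ if $n\geq15$. Statement (a) follows from Theorem \ref{first}. Statement (b) follows from Theorem \ref{second} and Proposition \ref{nil}.
\end{proof}

We have not determined the best bound for each individual field when $n\leq8$, when $3\leq\#\K\leq11$, or when $\K$ is imperfect of characteristic $2$ or $3$. In those cases, for $n\geq4$, it lies between $\binom{n-2}2+3$ and $\binom{n-1}2+2$.

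\begin{thebibliography}{99}
\bibitem{Atkinson} M.D. Atkinson, Primitive spaces of matrices of bounded rank II, \emph{J. Austral. Math. Soc. Ser. A} \textbf{34} (1983), 306--315.
\bibitem{Gantmacher} F.R. Gantmacher, \emph{The Theory of Matrices}, Vol. 2, Chelsea, 1959.
\bibitem{Gerstenhaber} M. Gerstenhaber, On nilalgebras and linear varieties of nilpotent matrices (I), \emph{Amer. J. Math.} \textbf{80} (1958), 614--622.
\bibitem{Kollar} J. Koll\'ar, Unirationality of cubic hypersurfaces, \emph{J. Inst. Math. Jussieu} \textbf{1} (2002), 467--476; numbering as in arXiv:math/0005146.
\bibitem{MOR} B. Mathes, M. Omladi\v c, H. Radjavi, Linear spaces of nilpotent matrices, \emph{Linear Algebra Appl.} \textbf{149} (1991), 215--225.
\bibitem{OS} K. Oguiso, S. Schr\"oer, Unirationality and geometric unirationality for hypersurfaces in positive characteristics, arXiv:2002.09228.
\bibitem{Quinlan} R. Quinlan, Spaces of matrices without non-zero eigenvalues in their field of definition, and a question of Szechtman, \emph{Linear Algebra Appl.} \textbf{434} (2011), 1580--1587.
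\bibitem{dSPrank} C. de Seguins Pazzis, On the matrices of given rank in a large subspace, \emph{Linear Algebra Appl.} \textbf{435} (2011), 147--151.
\bibitem{dSP} C. de Seguins Pazzis, Large affine spaces of non-singular matrices, \emph{Trans. Amer. Math. Soc.} \textbf{365} (2013), 2569--2596; arXiv:1102.2493.
\bibitem{dSPprim} C. de Seguins Pazzis, From primitive spaces of bounded rank matrices to a generalized Gerstenhaber theorem, arXiv:1211.5118.
\bibitem{dSPLLD} C. de Seguins Pazzis, Local linear dependence seen through duality II, arXiv:1306.5722.
\bibitem{dSPsimple} C. de Seguins Pazzis, Affine subspaces of units in simple algebras, arXiv:2508.06934.
\end{thebibliography}

\end{document}
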